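\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\E}{{\mathcal{E}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\fC}{{\mathfrak{C}}}
\newcommand{\one}{{\mathbf{1}}}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\re}{\operatorname{Re}}
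\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qfor}{\quad\text{for}\quad}
\newcommand{\qforal}{\quad\text{for all}\quad}

\begin{document}

\title[Dilations which are not strong]{Dilating completely positive
semigroups which have no strong dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any number of commuting completely positive maps of norm at
most $1/5$ on a unital C*-algebra dilate to commuting unital endomorphisms.
We obtain CP-semigroups on the $10\times10$ matrices, over $\bZ_+^3$ and
over $\bR_+^3$, which have a dilation but no strong dilation.
This answers a question of Shalit and Skeide.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper compares the two notions of dilation for a semigroup $T=(T_t)$ of
completely positive contractions on a C*-algebra $\fB$. In both, $\fB$ is a
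corner $p\A p$ of a larger algebra which carries a semigroup $\theta$ of
endomorphisms. A \textit{dilation} satisfies $p\theta_t(b)p=T_t(b)$ for
$b\in\fB$. A \textit{strong dilation} satisfies $p\theta_t(a)p=T_t(pap)$ for
all $a\in\A$. The two agree when the maps $T_t$ are unital. Shalit and Skeide
\cite{SSk} ask whether a semigroup can have a dilation without having a strong
one, and they call this the most prominent of the problems left open in their
monograph. We show that it can.

The answer comes from a general existence theorem. Any collection of
commuting completely positive maps of norm at most $1/5$, on any unital
C*-algebra, has a dilation. The constant does not depend on the number of
maps. In fact the semigroup law plays no role. It suffices that
$\sum\|T_t\|\le 1/4$ along every chain of non-trivial elements of the
indexing monoid, and in this form the constant is sharp
(Theorem~\ref{T:main}). Strong dilations, on the other hand, meet an
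obstruction which survives scaling. We exhibit three commuting maps
$\Phi_1,\Phi_2,\Phi_3$ of norm one on $M_{10}$ such that the semigroup
generated by $r\Phi_1,r\Phi_2,r\Phi_3$ has a dilation for $r\le1/5$, and has a
strong dilation for no $r>0$. For $r\le1/9$ the dilation can be taken to act on
$\B(\K)$, and this leads to an example in continuous time.
For $r\ge0.983$ there is no dilation at all. Shalit and Skeide also point
out that they have no example of a non-unital semigroup without a dilation,
nor of one which has dilations but none that is \textit{good} in their sense.
Our family provides both.

One step of our proof resembles the work of Davidson and Katsoulis \cite{DK} on
covariant representations of the non-commutative disc algebra $\fA_n$.
At the central step of their dilation theorem \cite[Lemma~3.3]{DK}, they have
an operator $X$ which satisfies the required relation in one matrix entry
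only. They place the orbit $X,\phi(X),\phi^2(X),\dots$ along a diagonal, and
a shift then supplies the relation everywhere else. We have a
family of endomorphisms $j_t$ which obey the semigroup law only on certain
corners. The orbit $(j_t(a))$ goes along a diagonal, and the shifts form a
true semigroup. Such families are flexible enough that a compression of each
$j_t$ can be prescribed separately. Covariant representations also describe
the obstruction: our maps are built from two covariant representations of
$\fA_2$ whose automorphisms do not commute.

The dilation theory of CP-semigroups is well developed in one parameter.
Strong dilations were constructed by Bhat \cite{Bh1}, Bhat and Skeide
\cite{BS}, and Muhly and Solel \cite{MS}; see also Arveson's book \cite{Arv}.
Two commuting normal maps were dilated by Bhat \cite{Bh2} on $\B(\H)$ and by
Solel \cite{Sol} on any von Neumann algebra. Solel's dilations are strong, so
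three is the least number of maps for which an example like ours can exist.
Shalit \cite{Sh} treated strongly commuting pairs of continuous semigroups.

Shalit and Solel \cite{SSo} discovered the scale invariant obstruction for
three maps, namely commutation relations which are consistent in degree two
and inconsistent in degree three. Shalit and Skeide \cite{SSk} showed that it
rules out every strong or good dilation, and they carried such examples over
to continuous time. Theorem~\ref{T:nogood} is a version of their result,
which we prove in the form we need. An example of Bhat, discussed in
\cite{SSk}, shows that a dilation need not be good. What is new here is that
such dilations exist in great generality, even where good ones do not.

The situation for Hilbert space operators is quite different. Let
$C_1,\dots,C_d$ be anticommuting self-adjoint unitary matrices and, following
Parrott \cite{Par}, form the commuting operators
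$\left[\begin{smallmatrix}0&0\\ rC_i&0\end{smallmatrix}\right]$.
We have $\|\sum \overline{C_i}\otimes C_i\|=d$, while
$\|\sum z_i\overline{C_i}\|\le\sqrt{2d}$ when all $|z_i|=1$. So a commuting
unitary dilation forces $r\le\sqrt{2/d}$, and no constant works for all $d$.

\section{Preliminaries}\label{S:prel}

Throughout Sections~\ref{S:prel} and \ref{S:dil}, $P$ is a left cancellative
monoid with identity $e$, in which each element has only finitely many
factorizations into elements of $P\setminus\{e\}$. The only factorization of
$e$ is then the empty one, since any other could be repeated. It follows that
\[ s\le t \iff t\in sP \]
is a partial order with least element $e$. The main example is the free
abelian monoid on any set of generators. There we use additive notation,
and write $|t|$ for the sum of the coordinates of $t$. The generators of
$\bZ_+^d$ are $\ep_1,\dots,\ep_d$.

A \textit{CP-family} on a unital C*-algebra $\fB$ is a family
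$T=(T_t)_{t\in P}$ of completely positive contractions with $T_e=\id$.
It is a \textit{CP-semigroup} if $T_sT_t=T_{st}$. Endomorphisms always
preserve adjoints, but need not be unital.

\begin{defn}\label{D:dil}
A \textit{dilation} $(\A,\theta,p)$ of a CP-family $T$ consists of a unital
C*-algebra $\A$, endomorphisms $\theta_t$ of $\A$ with $\theta_e=\id$ and
$\theta_s\theta_t=\theta_{st}$, and a projection $p\in\A$ with $p\A p=\fB$,
such that
\[ p\,\theta_t(b)\,p=T_t(b) \qforal b\in\fB,\ t\in P. \]
It is \textit{strong} if $p\theta_t(a)p=T_t(pap)$ for all $a\in\A$ and
$t\in P$. It is \textit{good} if
\begin{equation}\label{E:good}
 p\,\theta_{st}(p)=p\,\theta_s(p)\,\theta_{st}(p) \qforal s,t\in P.
\end{equation}
It is \textit{normal} if $\A$ is a von Neumann algebra and every $\theta_t$
is normal.
\end{defn}

For semigroups these are the notions of \cite{SSk}, and we use them over
$\bR_+^d$ as well. In a strong dilation $p\theta_s(1-p)p=0$, so that
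$p\theta_s(1-p)=0$. Multiplying on the right by $\theta_s(\theta_t(p))$ gives
\eqref{E:good}. Thus strong dilations are good.

We need a few facts about Hilbert modules from Paschke \cite{Pas}; see also
\cite{BS,MS}. The adjointable operators on a Hilbert $\fB$-module $X$ form a
C*-algebra $\L(X)$. For $x,y\in X$, we write $xy^*$ for the operator
$v\mapsto x\ip{y,v}$. If $\ip{\omega,\omega}=1$, then $q=\omega\omega^*$ is a
projection and $b\mapsto\omega b\omega^*$ is an isomorphism of $\fB$ onto
$q\L(X)q$. A \textit{correspondence} is a Hilbert $\fB$-module $F$ with a
unital left action of $\fB$ by adjointable operators. Every completely
positive map on $\fB$ has the form $b\mapsto\ip{\xi,b\xi}$ for a vector $\xi$
in its GNS correspondence. When $\fB$ is a von Neumann algebra, every module
has a self-dual completion, to which bounded module maps extend. For
self-dual $X$, the algebra $\L(X)$ is a von Neumann algebra. The GNS
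correspondence of a normal map has a normal left action, and for any such $F$
the map $a\mapsto a\otimes I_F$ is normal.

Two examples will be used later.

\begin{eg}\label{E:orbit}
Let $\phi$ be an endomorphism of a C*-algebra $\fC$, and put
$\hat a=(a,\phi(a),\phi^2(a),\dots)$. The backward shift on
$\ell^\infty(\bZ_+,\fC)$ carries $\hat a$ to $\widehat{\phi(a)}$. This
underlies the orbit representations of Peters \cite{Pet}, and it is the
diagonal used in \cite[Lemma~3.3]{DK}. For us the point is that the shifts
form a semigroup no matter what is placed on the diagonal.
\end{eg}

\begin{eg}\label{E:ten}
Let $\H=\bC h\oplus\H_1\oplus\H_2$, where $h$ is a unit vector, $\H_1$ has
orthonormal basis $k_1,k_2,a_1,a_2$, and $\H_2$ has orthonormal basis
$f,g_{11},g_{12},g_{21},g_{22}$. Define four partial isometries which vanish
on $\H_2$ and act on the other basis vectors as follows.
\[
\begin{array}{c|ccccc}
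     & h   & k_1    & k_2    & a_1    & a_2     \\ \hline
 K_1 & k_1 & 0      & f      & g_{21} & g_{11}  \\
 K_2 & k_2 & f      & 0      & g_{12} & -g_{22} \\
 A_1 & a_1 & g_{11} & g_{12} & 0      & 0       \\
 A_2 & a_2 & g_{21} & g_{22} & 0      & 0
\end{array}
\]
A product of two of them vanishes on $h^\perp$. Evaluating at $h$, we find
\begin{equation}\label{E:rel}
\begin{gathered}
 K_1K_2=K_2K_1,\qquad A_1K_1=K_1A_2,\qquad A_2K_1=K_1A_1,\\
 A_1K_2=K_2A_1,\qquad A_2K_2=-K_2A_2 .
\end{gathered}
\end{equation}
Since $A_1$ and $A_2$ have orthogonal ranges, $A=[A_1\ A_2]$ is a row
contraction. In the language of \cite{DK}, $(A,K_j)$ is a covariant
representation of $(\fA_2,\phi_j)$, where $\phi_1$ interchanges the two
generators and $\phi_2$ changes the sign of the second. Set
\begin{gather*}
 \Phi_1(b)=K_1bK_1^*,\qquad \Phi_2(b)=K_2bK_2^*,\\
 \Phi_3(b)=A_1bA_1^*+A_2bA_2^* .
\end{gather*}
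These are completely positive maps of norm one on $\B(\H)=M_{10}$, and they
commute by \eqref{E:rel}. Moreover $\Phi_i^2=0$ and $\Phi_1\Phi_2\Phi_3=0$.
\end{eg}

\section{Dilations of Small Families}\label{S:dil}

Here is our existence theorem. Its proof is divided into three lemmas.

\begin{thm}\label{T:main}
Let $T$ be a CP-family over $P$ on a unital C*-algebra $\fB$. Suppose that
\begin{equation}\label{E:chain}
 \sum_{k=1}^n\|T_{t_k}\|\le\frac14
 \quad\text{whenever}\quad e<t_1<t_2<\dots<t_n .
\end{equation}
Then $T$ has a dilation by unital endomorphisms. If $\fB$ is a von Neumann
algebra and the maps $T_t$ are normal, the dilation may be chosen normal.
\end{thm}

The first lemma extends Example~\ref{E:orbit} to endomorphisms which do not
form a semigroup. It is reminiscent of the passage from a partial action to
its enveloping action \cite{Ab}.

\begin{lem}\label{L:orbit}
Let $j_t$, $t\in P$, be endomorphisms of a unital C*-algebra $\fC$ such that
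$j_e=\id$ and
\begin{equation}\label{E:partial}
 j_s(1)\,j_{st}(a)=j_s(j_t(a)) \qforal a\in\fC,\ s,t\in P.
\end{equation}
Let $q\in\fC$ be a projection. Then the CP-family $b\mapsto qj_t(b)q$ on
$q\fC q$ has a dilation by unital endomorphisms. It may be chosen normal if
$\fC$ is a von Neumann algebra and the $j_t$ are normal.
\end{lem}

\begin{proof}
The shifts $(\theta_tf)(s)=f(st)$ form a semigroup of unital endomorphisms
of $\ell^\infty(P,\fC)$. For $a\in\fC$, let $\hat a(s)=j_s(a)$. The map
$a\mapsto\hat a$ is a $*$-homomorphism, and it is injective because
$\hat a(e)=a$. Let $\A$ be the C*-algebra generated by the identity and all
$\theta_t(\hat a)$. It is invariant under $\theta$.

The functions $f$ which satisfy
\begin{equation}\label{E:central}
 \hat 1 f=f\hat 1=\widehat{f(e)}
\end{equation}
form a unital C*-subalgebra of $\ell^\infty(P,\fC)$. If $f=\theta_t(\hat a)$,
then $f(e)=j_t(a)$, and \eqref{E:central} is just \eqref{E:partial} together
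with its adjoint. So \eqref{E:central} holds on all of $\A$.

Put $p=\hat q$. Since $p\le\hat1$, we obtain $pfp=\widehat{qf(e)q}$ for
$f\in\A$. Hence $b\mapsto\hat b$ identifies $q\fC q$ with $p\A p$, and
$p\theta_t(\hat b)p$ corresponds to $qj_t(b)q$. In the normal case,
\eqref{E:central} is a weak-$*$ closed condition, and we replace $\A$ by its
weak-$*$ closure.
\end{proof}

Next we produce solutions of \eqref{E:partial} from endomorphisms which
satisfy no commutation relations at all. Let $\Sigma\subset P\setminus\{e\}$,
and suppose that an endomorphism $\alpha_t$ is given for each $t\in\Sigma$.
For a word $w=(t_1,\dots,t_n)$ in the alphabet $\Sigma$, write
\[
 \alpha_w=\alpha_{t_1}\circ\dots\circ\alpha_{t_n}
 \qand [w]=t_1\cdots t_n\in P .
\]
The empty word gives $\id$ and $e$.

\begin{lem}\label{L:words}
Let $\alpha_t$, $t\in\Sigma$, be endomorphisms of a unital C*-algebra $\fC$,
and let $z\in\fC$ be a projection. Assume that
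\begin{itemize}
\item[(i)] $\alpha_t(1)\le 1-z$ for all $t$;
\item[(ii)] $\alpha_s(1-z)\,\alpha_t(1)=0$ when $s\ne t$;
\item[(iii)] $\alpha_s(1)\,\alpha_t(1)=0$ when $s<t$.
\end{itemize}
Then the finite sums $j_t=\sum_{[w]=t}\alpha_w$ are endomorphisms which
satisfy $j_e=\id$ and \eqref{E:partial}.
\end{lem}

\begin{proof}
We claim that if $[v]\le[w]$ and $v$ is not an initial segment of $w$, then
$\alpha_v(1)\alpha_w(1)=0$. Write $v=uv'$ and $w=uw'$ with $u$ as long as
possible. Then
$\alpha_v(1)\alpha_w(1)=\alpha_u(\alpha_{v'}(1)\alpha_{w'}(1))$.
The word $v'$ is non-empty, and left cancellation gives $e<[v']\le[w']$. So
$w'$ is non-empty too, and the first letters $s$ of $v'$ and $t$ of $w'$ are
distinct. If both words have length one, then $s<t$ and (iii) applies. If
$v'$ has length at least two, then $\alpha_{v'}(1)\le\alpha_s(1-z)$ by (i),
while $\alpha_{w'}(1)\le\alpha_t(1)$; so (ii) applies. The case in which $w'$
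has length at least two is symmetric. This proves the claim.

If $v$ is a proper initial segment of $w$, then $[v]\ne[w]$. So by the claim,
the projections $\alpha_w(1)$ with $[w]=t$ are pairwise orthogonal. Therefore
$j_t$ is an endomorphism, and $j_e=\id$. In the expansion
\[
 j_s(1)\,j_{st}(a)=\sum_{[v]=s}\ \sum_{[w]=st}\alpha_v(1)\,\alpha_w(a),
\]
the claim leaves only the terms with $w=vu$, and then $[u]=t$. Such a term
equals $\alpha_v(\alpha_u(a))$. Their sum is $j_s(j_t(a))$.
\end{proof}

When $s$ and $t$ are not comparable, the projections $\alpha_s(z)$ and
$\alpha_t(z)$ are allowed to overlap. This is the reason that only chains
appear in \eqref{E:chain}. The intervals used below to arrange the overlaps
come from a weighted form of Mirsky's argument \cite{Mir}.

\begin{lem}\label{L:model}
Let $T$ satisfy \eqref{E:chain}, and let $\Sigma=\{t\ne e: T_t\ne0\}$. There
are a Hilbert $\fB$-module $X$, a vector $\omega\in X$ with
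$\ip{\omega,\omega}=1$, a projection $z\in\L(X)$ and endomorphisms $\alpha_t$
of $\L(X)$, $t\in\Sigma$, which satisfy \textup{(i)--(iii)} and
\begin{itemize}
\item[(iv)] $\alpha_t(1-z)\,\omega=0$;
\item[(v)] $\ip{\omega,\alpha_t(\omega b\omega^*)\,\omega}=T_t(b)$
for all $b\in\fB$.
\end{itemize}
If $\fB$ is a von Neumann algebra and the $T_t$ are normal, then $X$ may be
chosen self-dual and the $\alpha_t$ normal.
\end{lem}

\begin{proof}
For $t\in\Sigma$, let $m(t)$ be the supremum of $4\sum_k\|T_{t_k}\|$ over all
chains $e<t_1<\dots<t_n=t$. Then $4\|T_t\|\le m(t)\le1$, and
$m(s)+4\|T_t\|\le m(t)$ when $s<t$. So the intervals
\[ J_t=\big[\,m(t)-4\|T_t\|,\ m(t)\,\big)\subset[0,1] \]
satisfy $J_s\cap J_t=\varnothing$ when $s<t$. Let $\chi_t\in L^2[0,1]$ be the
characteristic function of $J_t$, normalized to have norm one. Its inner
product with the constant function $\one$ is $2\|T_t\|^{1/2}$.

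Let $F_t$ be the direct sum of the GNS correspondence of $T_t/\|T_t\|$ and
the trivial correspondence $\fB$. It contains vectors $\xi_t$ and $\xi'_t$
with
\[
 \ip{\xi_t,b\xi_t}=T_t(b)/\|T_t\| \qand
 \ip{\xi_t,\xi_t}+\ip{\xi'_t,\xi'_t}=1 .
\]
Let $Z=\fB\oplus\fB$, with $\zeta=(1,0)$ and $\zeta'=(0,1)$. The vector
\[ u_t=\zeta\otimes\xi_t+\zeta'\otimes\xi'_t\in Z\otimes F_t \]
satisfies $\ip{u_t,u_t}=1$. Hence $Z\otimes F_t=u_t\fB\oplus Y_t$, where $Y_t$
is the range of $1-u_tu_t^*$. Now set
\begin{gather*}
 F=\bigoplus_{t\in\Sigma}F_t,\qquad
 Y=\big(L^2[0,1]\otimes\fB\big)\oplus\bigoplus_{t\in\Sigma}Y_t,\\
 X'=Y\oplus(Y\otimes F)\oplus(Y\otimes F\otimes F)\oplus\cdots,
 \qquad X=Z\oplus X' .
\end{gather*}
The natural identification of $X'\otimes F$ with $X'\ominus Y$ gives
\begin{equation}\label{E:X}
 X=Z\oplus Y\oplus\bigoplus_{t\in\Sigma}(X'\otimes F_t).
\end{equation}
Let $z$ be the projection onto $Z$.

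We have $X\otimes F_t=u_t\fB\oplus Y_t\oplus(X'\otimes F_t)$. Define
$V_t:X\otimes F_t\to X$ by $V_t(u_tb)=\chi_t\otimes b$ on the first summand,
and by the inclusions into \eqref{E:X} on the other two. These three maps are
adjointable isometries with orthogonal ranges, so $V_t$ is an adjointable
isometry. Thus
\[ \alpha_t(a)=V_t(a\otimes I_{F_t})V_t^* \]
is an endomorphism of $\L(X)$. The projection $\alpha_t(1-z)$ has range
$X'\otimes F_t$, and $\alpha_t(z)$ has range
$(\chi_t\otimes\fB)\oplus Y_t\subset Y$. So (i) and (ii) can be read off from
\eqref{E:X}. Property (iii) holds because $\chi_s\perp\chi_t$ when $s<t$.

Put $\omega=2^{-1/2}(\zeta+\one\otimes1)$. Then $\ip{\omega,\omega}=1$, and
(iv) holds because $\omega\in Z\oplus Y$. Also
$V_t^*\omega=(2\|T_t\|)^{1/2}u_t$. Since $\ip{\omega,\zeta}=2^{-1/2}$ and
$\ip{\omega,\zeta'}=0$, we get
\begin{align*}
 \ip{\omega,\alpha_t(\omega b\omega^*)\omega}
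 &=2\|T_t\|\,\ip{u_t,(\omega b\omega^*\otimes I)u_t}\\
 &=\|T_t\|\,\ip{\xi_t,b\xi_t}=T_t(b).
\end{align*}
In the normal case, we use the self-dual completions of all of these modules.
\end{proof}

It remains to assemble the pieces.

\begin{proof}[\textbf{\em Proof of Theorem~\ref{T:main}}]
Take $X$, $\omega$, $z$ and $\alpha_t$ from Lemma~\ref{L:model}, and form the
endomorphisms $j_t$ of $\fC=\L(X)$ as in Lemma~\ref{L:words}. Let
$q=\omega\omega^*$, and identify $\fB$ with $q\fC q$. If a word $w$ has length
at least two and begins with $s$, then $\alpha_w(1)\le\alpha_s(1-z)$. By (iv),
$q\alpha_w(b)q=0$. So for $t\ne e$, the only possible contribution to
$qj_t(b)q$ comes from the one letter word $(t)$. It equals $T_t(b)$ by (v) if
$t\in\Sigma$, and it is absent if $T_t=0$. Hence $qj_t(b)q=T_t(b)$ for all
$t\in P$, and Lemma~\ref{L:orbit} provides the dilation.
\end{proof}

\begin{cor}\label{C:fifth}
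Any collection of commuting completely positive maps of norm at most $1/5$ on
a unital C*-algebra generates a CP-semigroup which has a dilation by unital
endomorphisms. For normal maps on a von Neumann algebra, the dilation may be
chosen normal.
\end{cor}

\begin{proof}
Let $P$ be the free abelian monoid with one generator for each map. Then
$\|T_t\|\le5^{-|t|}$. The length $|t|$ increases strictly along a chain, and
$\sum_{n\ge1}5^{-n}=1/4$.
\end{proof}

\begin{rem}
The constant in \eqref{E:chain} cannot be increased, even for $P=\bZ_+$ and
$\fB=\bC$. Let $T_1=r>0$ and $T_n=0$ for $n\ge2$. In a dilation, the
projections $p_n=\theta_n(p)$ satisfy $p_np_{n+1}p_n=rp_n$, and $p_mp_n=0$ for
$|m-n|\ge2$. As $p\A p=\bC p$, the space $\A p$ is a Hilbert space. The
vectors $r^{-n/2}p_n\cdots p_1p_0$ have a tridiagonal Gram matrix, with $1$ on
the diagonal and $\sqrt r$ next to it. This Toeplitz matrix has symbol
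$1+2\sqrt r\cos x$, and its positivity forces $r\le1/4$.
\end{rem}

\section{Strong Dilations and Covariant Representations of $\fA_2$}
\label{S:strong}

We return to Example~\ref{E:ten}. By \cite[Theorem~3.1]{DK}, each of the pairs
$(A,K_1)$ and $(A,K_2)$ dilates to a unitary covariant representation. But the
relations \eqref{E:rel} cannot all hold for isometries, since six applications
of them give
\begin{equation}\label{E:hex}
\begin{split}
 A_1K_1K_2&=K_1A_2K_2=-K_1K_2A_2=-K_2K_1A_2\\
 &=-K_2A_1K_1=-A_1K_2K_1=-A_1K_1K_2 .
\end{split}
\end{equation}
Following \cite{SSo,SSk}, we show that a good dilation would produce an
isometric solution.

Let $\H$ be finite dimensional, and let $(\A,\theta,p)$ be any dilation of a
CP-semigroup $T$ over $\bZ_+^3$ on $\fB=\B(\H)$. Put
\[ \E_t=\{x\in\A p:\ \theta_t(b)x=xb \text{ for all } b\in\fB\}. \]
Note that $x=\theta_t(p)x$ for $x\in\E_t$. If $x,y\in\E_t$, then $x^*y$ lies
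in the centre of $\fB$. So $x^*y=\ip{x,y}p$ defines an inner product, linear
in the second variable. For $x\in\E_s$ and $y\in\E_t$, set
\[ x\star y=\theta_s(y)\,x . \]
This lies in $\E_{s+t}$, because
$\theta_{s+t}(b)\theta_s(y)x=\theta_s(yb)x=\theta_s(y)xb$. The product is
bilinear and associative. Moreover
\[
 (x\star y)^*(x'\star y')=x^*\theta_s(y^*y')x'=\ip{x,x'}\ip{y,y'}\,p ,
\]
so multiplication on either side by a unit vector is an isometry. This is a
form of the superproduct system of \cite{SSk}.

The next lemma lifts Kraus operators to $\E_t$.

\begin{lem}\label{L:kraus}
Suppose that $T_t(b)=\sum_{i=1}^m c_ibc_i^*$, where $c_1,\dots,c_m$ are
linearly independent. Then for each $i$ there is exactly one unit vector
$x_i\in\E_t$ with $px_i=c_i$.
\end{lem}

\begin{proof}
Let $u=\theta_t(p)p$, and let $e_{kl}$ be matrix units for $\fB$. The elements
$u_{kl}=\sum_n\theta_t(e_{nk})\,u\,e_{ln}$ belong to $\E_t$, and
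$u=\sum_{k,l}u_{kl}e_{kl}$. Extend $c_1,\dots,c_m$ to a basis $c_1,\dots,c_N$
of $\fB$. Then we may write $u=\sum_{i=1}^N x_ic_i^*$ with $x_i\in\E_t$, and
\[ T_t(b)=u^*\theta_t(b)u=\sum_{i,j=1}^N\ip{x_i,x_j}\,c_ibc_j^* . \]
The maps $b\mapsto c_ibc_j^*$ are linearly independent. So $x_1,\dots,x_m$ are
orthonormal, and $x_i=0$ for $i>m$. For any $x\in\E_t$,
\[ px=p\theta_t(p)x=u^*x=\sum_{i=1}^m\ip{x_i,x}\,c_i . \]
In particular $px_i=c_i$. If $x$ is a unit vector with $px=c_i$, then
$\ip{x_i,x}=1$, and thus $x=x_i$.
\end{proof}

The parameter $\lambda$ below will be needed for continuous time.

\begin{thm}\label{T:nogood}
Let $r>0$ and $\lambda\ge0$ with $\lambda+r\le1$. The CP-semigroup on $M_{10}$
generated by the maps $\lambda\,\id+r\Phi_i$, $1\le i\le3$, has no good
dilation. In particular it has no strong dilation.
\end{thm}

\begin{proof}
The three generators have the Kraus families
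\[
 \{\sqrt\lambda I,\sqrt rK_1\},\qquad \{\sqrt\lambda I,\sqrt rK_2\},\qquad
 \{\sqrt\lambda I,\sqrt rA_1,\sqrt rA_2\},
\]
where $\sqrt\lambda I$ is omitted if $\lambda=0$. For $i\ne j$, the products
of a member of the $i$th family with a member of the $j$th form a Kraus family
for $T_{\ep_i+\ep_j}$. Each of these families is linearly independent, since
its members send $h$ to non-zero multiples of distinct basis vectors. Given a
dilation, Lemma~\ref{L:kraus} yields unit vectors $\tilde K_j\in\E_{\ep_j}$
and $\tilde A_1,\tilde A_2\in\E_{\ep_3}$ such that
\begin{equation}\label{E:lift}
 p\tilde C=\sqrt r\,C \qfor C=K_1,K_2,A_1,A_2 .
\end{equation}

Suppose that the dilation is good. For $x\in\E_s$ and $y\in\E_t$, we have
$\theta_s(y)=\theta_{s+t}(p)\theta_s(y)$. So \eqref{E:good} gives
\[
 p(x\star y)=p\theta_s(p)\theta_s(y)x=p\theta_s(py)x=(px)(py).
\]
Each relation in \eqref{E:rel} has the form $CD=\pm C'D'$. The unit vectors
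$\tilde C\star\tilde D$ and $\pm\tilde C'\star\tilde D'$ lie in the same space
$\E_{\ep_i+\ep_j}$, and multiplication by $p$ sends both to the Kraus operator
$rCD$. By Lemma~\ref{L:kraus}, they are equal. Thus the lifted vectors satisfy
\eqref{E:rel} for the product $\star$. By \eqref{E:hex}, the unit vector
$\tilde A_1\star\tilde K_1\star\tilde K_2$ equals its negative, which is
absurd.
\end{proof}

Together with Corollary~\ref{C:fifth}, this settles the problem of Shalit and
Skeide.

\begin{cor}\label{C:answer}
For $0<r\le1/5$, the CP-semigroup on $M_{10}$ generated by $r\Phi_1$,
$r\Phi_2$ and $r\Phi_3$ has a normal dilation. It has no strong dilation and
no good dilation, on any C*-algebra.
\end{cor}

When $r$ is close to $1$, the lifted vectors satisfy \eqref{E:rel}
approximately in every dilation. This shows that some bound on the norms is
needed in Corollary~\ref{C:fifth}, even for nilpotent strict contractions.

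\begin{thm}\label{T:none}
If $\cos^2(\pi/24)<r\le1$, then the CP-semigroup generated by $r\Phi_1$,
$r\Phi_2$ and $r\Phi_3$ has no dilation.
\end{thm}

\begin{proof}
Suppose that there is a dilation, and choose unit vectors as in
\eqref{E:lift}. Let $q\in\fB$ be the projection onto $\bC h$. Then $\A q$ is a
Hilbert space with $v^*w=\ip{v,w}q$, and $x\mapsto xq$ is an isometry of each
$\E_t$ into it. We use the metric $\angle(v,w)=\arccos\re\ip{v,w}$ on the unit
sphere, and put $\gamma=\arccos\sqrt r$.

Let $CD$ be one of the ten products which occur in \eqref{E:rel}, and say
$\tilde C\in\E_s$. Since $\|Dh\|=\|CDh\|=1$, the elements
\[
 v_0=CDq,\qquad v_1=\tilde CDq \qand v_2=(\tilde C\star\tilde D)q
\]
are unit vectors in $\A q$. First,
$v_0^*v_1=qD^*C^*(p\tilde C)Dq=\sqrt r\,q$. Next, as
$\tilde C^*=\tilde C^*\theta_s(p)$,
\[
 \tilde C^*\theta_s(\tilde D)\tilde C
 =\tilde C^*\theta_s(p\tilde D)\tilde C
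 =\tilde C^*\tilde C\,(p\tilde D)=\sqrt r\,D .
\]
So $v_1^*v_2=\sqrt r\,qD^*Dq=\sqrt r\,q$. Hence $\angle(v_0,v_2)\le2\gamma$.

It follows that for each relation $CD=\pm C'D'$ in \eqref{E:rel},
\[
 \angle\big(\tilde C\star\tilde D,\ \pm\tilde C'\star\tilde D'\big)\le4\gamma .
\]
Multiplication by a unit vector preserves angles. So \eqref{E:hex} leads from
the unit vector $\tilde A_1\star\tilde K_1\star\tilde K_2$ to its negative in
six steps, each of angle at most $4\gamma$. Therefore $\pi\le24\gamma$, that
is, $r\le\cos^2(\pi/24)$.
\end{proof}

\begin{rem}
The best constant in Corollary~\ref{C:fifth} thus lies between $1/5$ and
$\cos^2(\pi/24)<0.983$. We have not determined it.
\end{rem}

\section{Concrete Dilations on $\B(\K)$}\label{S:concrete}

The algebra built in Lemma~\ref{L:orbit} contains the central projection
$\hat1$, so in general it is not a factor. For semigroups on $\B(\H)$, it is
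customary to look for a dilation on $\B(\K)$. We show that our examples
persist in that setting. The price is that the sum over chains is replaced by
a sum over the whole monoid.

As in \cite[Section~4]{DK}, we pass from Fock space to a representation of
Cuntz type. Given a non-empty alphabet $\Lambda$, embed its Fock space into
itself repeatedly by right multiplication by a fixed letter, and take the
inductive limit \cite{DP}. The left creation operators become isometries
$L_\sigma$, $\sigma\in\Lambda$, on a space $\K_0$ with
$\sum L_\sigma L_\sigma^*=I$. The original vacuum is a vector $\nu$ such that
the vectors $L_w\nu$ are orthonormal as $w$ runs over all words in $\Lambda$.

\begin{thm}\label{T:full}
Let $T$ be a CP-family over $\bZ_+^d$ of normal maps on $\B(\H)$ such that
$\sum_{t\ne0}T_t(I)\le\frac14I$. Then there are a semigroup $\theta$ of normal
unital endomorphisms of some $\B(\K)$ and an isometry $W:\H\to\K$ with
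\begin{equation}\label{E:full}
 W^*\theta_t(WbW^*)W=T_t(b) \qforal b\in\B(\H),\ t\in\bZ_+^d .
\end{equation}
\end{thm}

\begin{proof}
For $t\ne0$, choose a Kraus decomposition $T_t(b)=\sum_i c_{t,i}bc_{t,i}^*$
with at least one term, possibly zero. Let $\Lambda$ be the set of all of the
pairs $(t,i)$, and let $w(t,i)$ be the word consisting of the letter $(t,i)$
repeated $|t|$ times. Let $U_t$ be translation by $t$ on $\ell^2(\bZ^d)$,
whose standard basis is $(\delta_t)$. On
$\K=\K_0\otimes\ell^2(\bZ^d)\otimes(\H\oplus\H)$, define
\[
 R_{w,t}=L_w\otimes U_t\otimes I \qand
 \theta_t(a)=\sum_{|w|=|t|}R_{w,t}\,a\,R_{w,t}^* .
\]
These are normal unital endomorphisms. They form a semigroup because
$R_{v,s}R_{w,t}=R_{vw,s+t}$.

Let $\Delta=\big(\frac12I-2\sum_{t\ne0}T_t(I)\big)^{1/2}$, and set
\[
 Wx=\nu\otimes\delta_0\otimes(2^{-1/2}x,\Delta x)
 +\sqrt2\sum_{(t,i)\in\Lambda}L_{w(t,i)}\nu\otimes\delta_t\otimes(c_{t,i}^*x,0).
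\]
The terms are orthogonal, and the choice of $\Delta$ makes $W$ an isometry.
Fix $t\ne0$ and a word $w$ of length $|t|$. The word $w\,w(s,k)$ ends in the
letter $(s,k)$ and is longer than $|s|$, so it is not one of the words which
occur in the formula for $W$. Hence only the first term of $Wx$ contributes to
$W^*R_{w,t}Wx$. It follows that $W^*R_{w,t}W=c_{t,i}$ if $w=w(t,i)$ for some
$i$, and that $W^*R_{w,t}W=0$ otherwise. Summing over $w$ gives
\eqref{E:full}.
\end{proof}

\begin{cor}\label{C:full}
For $0<r\le1/9$, the semigroup of Corollary~\ref{C:answer} has a dilation by
normal unital endomorphisms of $\B(\K)$.
\end{cor}

\begin{proof}
The table in Example~\ref{E:ten} gives
\[ \sum_{t\ne0}T_t(I)=rP_{\H_1}+(2r+r^2)P_{\H_2}, \]
and $2r+r^2\le19/81<1/4$.
\end{proof}

To reach continuous time, we run the discrete dilation on Poisson clocks.
This is a familiar device; compare \cite{KM} and the exponentiation procedure
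in \cite{SSk}. An \textit{E$_0$-semigroup} over $\bR_+^d$ is a point-weak-$*$
continuous semigroup of normal unital endomorphisms.

\begin{prop}\label{P:poisson}
Let $S_1,\dots,S_d$ be commuting normal completely positive contractions on
$\B(\H)$. Suppose that the semigroup which they generate has a dilation by
normal unital endomorphisms of $\B(\K)$. Then the CP-semigroup
$\exp\big(\sum_i t_i(S_i-\id)\big)$, $t\in\bR_+^d$, dilates to an
E$_0$-semigroup on some $\B(\K')$.
\end{prop}

\begin{proof}
Let $\theta$ and $W$ be as in \eqref{E:full}. Let $(\Omega,\mu)$ be the path
space of $d$ independent Poisson processes $N^1,\dots,N^d$ of rate one, and
put $N_t=(N^1_{t_1},\dots,N^d_{t_d})$. Cutting the $i$th path at time $t_i$
gives a factorization $L^2(\Omega)=L^2(\Omega_t)\otimes L^2(\Omega)$ into the
past and the subsequent increments. The maps $\beta_t(y)=I\otimes y$ form an
E$_0$-semigroup on $\B(L^2(\Omega))$. It is the tensor product of $d$ CCR
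flows \cite{Arv}, one in each variable. Let $Q_t^n$ be multiplication by the
characteristic function of $\{N_t=n\}$. For fixed $t$, these projections sum
to $I$ and commute with the range of $\beta_t$. Also
\[ Q^n_{s+t}=\sum_{k+l=n}Q_s^k\,\beta_s(Q_t^l). \]
Therefore
\[
 \Theta_t(x)=\sum_{n\in\bZ_+^d}(I\otimes Q_t^n)\,(\theta_n\otimes\beta_t)(x)
\]
defines a semigroup of normal unital endomorphisms of
$\B(\K\otimes L^2(\Omega))$. Each term is weak-$*$ continuous in $t$, since
$t\mapsto Q_t^n$ is strongly continuous. For $t\le t'$, the terms with
$|n|>m$ are supported on the set $\{|N_{t'}|>m\}$. So the series converges
strongly, uniformly for $t$ in bounded sets, and $\Theta$ is an
E$_0$-semigroup.

Let $W'x=Wx\otimes\one$. If $q$ is the projection onto $\bC\one$, then
$\beta_t(q)\one=\one$. Hence
\begin{align*}
 W'^*\Theta_t(W'bW'^*)W'
 &=\sum_n\mu(N_t=n)\,S_1^{n_1}\cdots S_d^{n_d}(b)\\
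 &=\exp\Big(\sum_i t_i(S_i-\id)\Big)(b). \qedhere
\end{align*}
\end{proof}

So the problem has the same answer in continuous time.

\begin{cor}\label{C:cts}
The norm continuous CP-semigroup
\[
 T_t=\exp\Big(\sum_{i=1}^3t_i\big(\tfrac19\Phi_i-\id\big)\Big),
 \qquad t\in\bR_+^3,
\]
on $M_{10}$ dilates to an E$_0$-semigroup on some $\B(\K)$. It has no strong
dilation and no good dilation, continuous or not.
\end{cor}

\begin{proof}
The dilation is provided by Corollary~\ref{C:full} and
Proposition~\ref{P:poisson}. Since $\Phi_i^2=0$, we have
$T_{\ep_i}=\exp(-1)(\id+\frac19\Phi_i)$. A good dilation would remain good on
restriction to $\bZ_+^3$, contrary to Theorem~\ref{T:nogood}.
\end{proof}

\end{document}
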